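\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}

\title[A one-dimensional proof of dimension-free variational inequalities]
{A one-dimensional proof of dimension-free variational inequalities for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dimension-free $r$-variational inequalities of
Bourgain, Mirek, Stein and Wr\'obel for averages over symmetric convex bodies.
A Haar expansion in the dilation parameter reduces every estimate to the real line.
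\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to show that the dimension-free variational inequality
for general symmetric convex bodies follows from classical analysis on the line
and Brunn's theorem on parallel sections.

Let $G\subset\RR^d$ be a symmetric convex body, that is, a non-empty bounded open
convex set with $G=-G$. Let $\mu$ be the uniform probability measure on $G$, and put
\[
M_tf(x)=M_t^Gf(x)=\int_G f(x-ty)\dd\mu(y).
\]
For $r\in[1,\infty)$, the $r$-variation of complex numbers $\mathfrak a_t$ indexed by
a set $Z\subseteq\RR$ is the seminorm
\[
V_r(\mathfrak a_t:t\in Z)=\sup_{\substack{t_0<\dots<t_L\\ t_l\in Z}}
\Big(\sum_{l=1}^{L}|\mathfrak a_{t_l}-\mathfrak a_{t_{l-1}}|^r\Big)^{1/r}.
\]

We prove the following theorem. For $p\in(3/2,4)$ it allows every $r\in(2,\infty)$,
and it is then the main result of Bourgain, Mirek, Stein and Wr\'obel
\cite[Theorem 1.1]{BMSW}.

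\begin{theorem}\label{thm:full}
Let $p\in(3/2,\infty)$ and $\max\{2,p/2\}<r<\infty$. There is a constant $C_{p,r}$
such that, for every $d\ge1$, every symmetric convex body $G\subset\RR^d$ and every
$f\in L^p(\RR^d)$,
\[
\big\|V_r\big(M_t^Gf:t>0\big)\big\|_{L^p}\le C_{p,r}\|f\|_{L^p}.
\]
\end{theorem}

The range $p\ge4$ costs nothing extra in our argument, but it can also be obtained
from \cite{BMSW} by interpolation with $L^\infty$. On the way we recover the lacunary
result \cite[Theorem 1.2]{BMSW}.

\begin{theorem}\label{thm:long}
Let $p\in(1,\infty)$ and $r\in(2,\infty)$. There is a constant $C_{p,r}$ such that,
for all $d$, $G$ and $f$ as above,
\[
\big\|V_r\big(M_{2^n}^Gf:n\in\ZZ\big)\big\|_{L^p}\le C_{p,r}\|f\|_{L^p}.
\]
\end{theorem}

Dimension-free bounds for $\sup_{t>0}|M_t^Gf|$ were first obtained by Stein
\cite{St82} for Euclidean balls. For general $G$ they are due to Bourgain \cite{B1}
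when $p=2$, and to Bourgain \cite{B2} and Carbery \cite{Car} when $p>3/2$. These
theorems for general $G$ are consequences of Theorem \ref{thm:full}, since
$\sup_t|M_tf|\le|M_1f|+V_r(M_tf:t>0)$. In \cite{BMSW} they are inputs, together with
fractional derivatives and an almost orthogonality principle.

The simplest earlier proof of the variational inequality that we know is that of
Mirek, Stein and Zorin-Kranich \cite{MSZ}; the survey \cite{Survey} applies the same
method to the maximal function. That proof does not assume the maximal theorems.
It rests on Bourgain's multiplier estimates for a body in isotropic position,
dimension-free Littlewood--Paley and jump inequalities for the Poisson semigroup,
a Rademacher--Menshov type inequality, and a bootstrap through vector-valued
interpolation. None of these is used here, and we quote no dimension-free operator
estimate on $\RR^d$. We do not treat the jump endpoint of \cite{MSZ}, nor the larger range of
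exponents for $\ell^q$ balls in \cite[Theorem 1.3]{BMSW}, which depends on the work
of M\"uller \cite{Mul} and Bourgain \cite{B3} on those particular bodies.

Here is the plan. We expand $t\mapsto M_tf(x)$ in a Haar series on each interval
$[2^n,2^{n+1})$. Each generation of the series is a step function of $t$, so its
variation is bounded by the $\ell^r$ norm of its values. These values can be compared
with one-dimensional objects in two ways.
\begin{itemize}
\item In space, a Haar coefficient of generation $j$ is an average over $y\in G$ of
convolutions along the lines parallel to $y$. Calder\'on--Zygmund theory on $\RR$
gives the bound $O(j+1)$ on every $L^q$, $1<q<\infty$.
\item In frequency, the multiplier of $M_t$ is an average of the functions
$\sin(at)/(at)$. This gives the bound $O((j+1)2^{-j})$ on $L^2$.
\end{itemize}
One application of the Riesz--Thorin theorem then serves for both theorems, and for
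$p\le2$ and $p>2$ alike.

The individual devices are old. The method of rotations comes from \cite{CZ}, and was
applied to maximal functions in high dimensions in \cite{St82,SS}. Estimating the
multiplier through the sections of $G$ is Bourgain's idea \cite{B1}, and the
representation of a unimodal law as a mixture of uniform laws is Khinchin's.
Interpolating geometric $L^2$ decay against a mild loss on $L^q$ is a standard scheme;
see \cite{DR}. The Haar series takes the place of the dyadic subdivision in
\cite[Lemma 2.1]{BMSW}. For comparison of averages with martingales see \cite{JSW},
and for averaging over dyadic grids see \cite{GJ}. Finally, a seminar abstract of
Mitsis \cite{Mit} announces a short proof of the Bourgain--Carbery maximal theorem by
Calder\'on--Zygmund theory. It gives no details, so we cannot say how far the two
arguments overlap. The point of this note is that averaging in $t$ first makes both
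comparisons with the line available for the same operator.

\subsection{Notation and basic reductions}
Constants implied by $\lesssim$ depend only on the indicated subscripts, and never on
$d$ or $G$. For $f\in L^p(\RR^d)$ the function $t\mapsto M_tf(x)$ is continuous on
$(0,\infty)$. Hence the variations above are increasing limits of variations over
finite sets of $t$'s. As each $M_t$ is a contraction on $L^p$, we may assume from now
on that $f\in C_c^\infty(\RR^d)$.

The formula for $M_t$ makes sense for all real $t$. For $\psi\in L^1(\RR)$ and
$n\in\ZZ$ we write
\[
M[\psi]f(x)=\int_\RR\psi(t)M_tf(x)\dd t,\qquad \psi_n(t)=2^{-n}\psi(2^{-n}t),\qquad
\widehat\psi(\eta)=\int_\RR\psi(t)e^{-2\pi it\eta}\dd t.
\]
Let $\chi=\ind{[1,2)}$. For integers $j\ge0$, let $\calD_j$ be the partition of $[1,2)$
into $2^j$ half-open intervals of length $2^{-j}$. For $J\in\calD_j$, with left half
$J^-$ and right half $J^+$, put
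\[
h^J=2^j(\ind{J^-}-\ind{J^+}),\qquad
S_Jf=\Big(\sum_{n\in\ZZ}\big|M[h^J_n]f\big|^2\Big)^{1/2}.
\]
Finally, let $w_j(a)=\min\{a,1,2^j/a\}$ for $a>0$, and $w_j(0)=0$. Then
\begin{equation}\label{eq:w}
\sum_{n\in\ZZ}w_j(2^na)\le j+4\qquad\text{for all }a\ge0,
\end{equation}
because at most $j$ terms have $1<2^na\le2^j$, and the others form two geometric
series, each with sum at most $2$.

\section{Useful tools}

Besides the Riesz--Thorin theorem and Khinchin's inequality, we use three classical
results.

\smallskip\noindent
\emph{Brunn's theorem} \cite[Lecture 5]{Ball}. For $\xi\ne0$, the distribution of
$y\cdot\xi$ under $\mu$ has an even density which is non-increasing on $[0,\infty)$.
(For $d\ge2$ the $(d-1)$-th root of the density is concave on its support.)

\smallskip\noindent
\emph{The Calder\'on--Zygmund theorem on $\RR$} \cite[Chapter II, \S2]{St70}. Let
$K\in L^1(\RR)\cap L^2(\RR)$ satisfy $|\widehat K|\le B$ and
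$\int_{|s|\ge2|z|}|K(s-z)-K(s)|\dd s\le B$ for all $z\neq0$. Then
$\|K*g\|_{L^q}\lesssim_qB\|g\|_{L^q}$ for $q\in(1,\infty)$.

\smallskip\noindent
\emph{L\'epingle's inequality} \cite{Lep}. If $p\in(1,\infty)$ and $r>2$, then every
martingale $(g_k)_{0\le k\le L}$ on a probability space satisfies
$\|V_r(g_k:0\le k\le L)\|_{L^p}\lesssim_{p,r}\|g_L\|_{L^p}$.

\subsection{Variation of a Haar series}
Suppose that $Z$ is covered by countably many disjoint intervals $I$, and that
$\mathfrak a_t=c_I$ for $t\in I\cap Z$. Dropping the increments that stay within one
interval and using the triangle inequality in $\ell^r$, we get
\begin{equation}\label{eq:step}
V_r(\mathfrak a_t:t\in Z)\le2\Big(\sum_I|c_I|^r\Big)^{1/r}.
\end{equation}

\begin{lemma}\label{lem:haar}
Let $r\ge2$ and $Z\subseteq(0,\infty)$. Let $\calD_j(Z)$ consist of those
$J\in\calD_j$ for which $2^nJ$ meets $Z$ for some $n\in\ZZ$. Then, pointwise on $\RR^d$,
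\[
V_r(M_tf:t\in Z)\le V_r\big(M[\chi_n]f:n\in\ZZ\big)
+4\sum_{j\ge0}\Big(\sum_{J\in\calD_j(Z)}(S_Jf)^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
For fixed $j$, the intervals $2^nJ$ with $n\in\ZZ$ and $J\in\calD_j$ partition
$(0,\infty)$. Let $A_j(t)$ be the mean of $s\mapsto M_sf(x)$ over the one that
contains $t$. By continuity,
\[
M_tf(x)=A_0(t)+\sum_{j\ge0}\big(A_{j+1}(t)-A_j(t)\big).
\]
Here $A_0=M[\chi_n]f(x)$ on $[2^n,2^{n+1})$, while $A_{j+1}-A_j$ equals
$M[h^J_n]f(x)$ on $2^nJ^-$ and $-M[h^J_n]f(x)$ on $2^nJ^+$. Now apply the triangle
inequality for $V_r$, then \eqref{eq:step} to each $A_{j+1}-A_j$, and then
$\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^2}$ in the variable $n$.
\end{proof}

\subsection{The method of rotations}

\begin{lemma}\label{lem:rot}
Let $p\in[1,\infty)$, let $\psi^1,\dots,\psi^N\in L^1(\RR)$, and let $\Phi$ be a
seminorm on $\CC^N$. If
$\|\Phi((\psi^k*g)_{k})\|_{L^p(\RR)}\le B\|g\|_{L^p(\RR)}$ for all
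$g\in C_c^\infty(\RR)$, then
\[
\big\|\Phi\big((M[\psi^k]f)_{k}\big)\big\|_{L^p(\RR^d)}\le B\|f\|_{L^p(\RR^d)}.
\]
\end{lemma}

\begin{proof}
For $y\ne0$ let $F_y(x)=\big(\int_\RR\psi^k(t)f(x-ty)\dd t\big)_{k}$. If $x'\perp y$
and $g(s)=f(x'+sy)$, then $F_y(x'+sy)=(\psi^k*g(s))_k$. Raising the hypothesis to the
power $p$ and integrating over $x'\in y^\perp$ gives
$\|\Phi(F_y)\|_{L^p}\le B\|f\|_{L^p}$. Since $(M[\psi^k]f)_k=\int_G F_y\dd\mu(y)$,
Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cz}
Let $j\ge0$, and let $\psi$ be a bounded function supported in $[-2,2]$ with
\begin{equation}\label{eq:kernel}
\int_\RR\psi=0,\qquad
\|\psi(\cdot-z)-\psi\|_{L^1}\le4\min\{1,2^j|z|\}\quad\text{for all }z\in\RR.
\end{equation}
Then for $q\in(1,\infty)$ and every finite sum $K=\sum_n\e_n\psi_n$ with $\e_n=\pm1$,
\[
\|M[K]f\|_{L^q}\lesssim_q(j+1)\|f\|_{L^q}.
\]
\end{lemma}

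\begin{proof}
Taking $z$ large in \eqref{eq:kernel} shows that $\|\psi\|_{L^1}\le2$. The support and
the vanishing integral then give $|\widehat\psi(\eta)|\lesssim|\eta|$. Taking
$z=1/(2\eta)$ gives $|\widehat\psi(\eta)|\le2\min\{1,2^j/|\eta|\}$. Thus
\[
|\widehat{\psi_n}(\eta)|\lesssim w_j(2^n|\eta|).
\]
Next, for $z\ne0$,
\[
\int_{|s|\ge2|z|}|\psi_n(s-z)-\psi_n(s)|\dd s\le8\,w_j(2^n/|z|).
\]
Indeed, the integrand vanishes if $|z|>2^{n+1}$, and otherwise this follows from
\eqref{eq:kernel} by scaling. Summing both estimates with \eqref{eq:w}, we see that
$K$ satisfies the hypotheses of the Calder\'on--Zygmund theorem with $B\lesssim j+1$.
Now apply Lemma \ref{lem:rot} with $N=1$.
\end{proof}

\subsection{A square function estimate}
The next proposition is the only place where the geometry of $G$ enters.

\begin{proposition}\label{prop:sq}
Let $p\in(1,\infty)$ and $0<\theta<1-|1-2/p|$. For all $j\ge0$ and $J\in\calD_j$,
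\[
\|S_Jf\|_{L^p}\lesssim_{p,\theta}(j+1)2^{-\theta j}\|f\|_{L^p}.
\]
\end{proposition}

\begin{proof}
Let $K=\sum_n\e_nh^J_n$ be a finite sum with $\e_n=\pm1$. The function $h^J$ has
integral $0$, $L^1$ norm $1$ and total variation $4\cdot2^j$, so it satisfies
\eqref{eq:kernel}. By Lemma \ref{lem:cz},
\begin{equation}\label{eq:Lq}
\|M[K]\|_{L^q\to L^q}\lesssim_qj+1\qquad\text{for all }q\in(1,\infty).
\end{equation}

We turn to $L^2$. Fix $\xi\ne0$. By Brunn's theorem, the superlevel sets of the
density of $2\pi y\cdot\xi$ are intervals centered at $0$. The layer cake formula
therefore writes this density as $\int(2a)^{-1}\ind{[-a,a]}\dd\nu(a)$ almost
everywhere, for a probability measure $\nu=\nu_\xi$ on $(0,\infty)$. Consequently the
Fourier multiplier of $M_t$ at $\xi$ is
\[
\int_Ge^{-2\pi it\,y\cdot\xi}\dd\mu(y)=\int\sigma(at)\dd\nu(a),
\qquad\text{where }\ \sigma(u)=\frac{\sin u}{u}.
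\]
For $u>0$ we have $|\sigma'(u)|\le\min\{1,2/u\}$ and $|\sigma(u)|\le1/u$. Since
$J\subseteq[1,2)$ has length $2^{-j}$, it follows that
\[
\Big|\int_\RR h^J(t)\sigma(at)\dd t\Big|
\le\sup_{s,t\in J}|\sigma(as)-\sigma(at)|
\le2\min\{2^{-j}a,\,2^{-j},\,1/a\}=2^{1-j}w_j(a).
\]
So the multiplier of $M[K]$ at $\xi$ has modulus at most
$2^{1-j}\int\sum_nw_j(2^na)\dd\nu(a)$. By \eqref{eq:w} and Plancherel's theorem,
\begin{equation}\label{eq:L2}
\|M[K]\|_{L^2\to L^2}\le2^{1-j}(j+4).
\end{equation}

Define $q$ by $1/p=\theta/2+(1-\theta)/q$. The assumption on $\theta$ gives
$|1-2/q|=|1-2/p|/(1-\theta)<1$, so $q\in(1,\infty)$. Interpolating \eqref{eq:Lq} and
\eqref{eq:L2}, we obtain
\[
\Big\|\sum_n\e_nM[h^J_n]f\Big\|_{L^p}\lesssim_{p,\theta}(j+1)2^{-\theta j}\|f\|_{L^p}.
\]
This holds for every finite set of $n$'s and every choice of signs. Khinchin's
inequality and monotone convergence give the claim.
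\end{proof}

\section{Estimates for long variations: proof of Theorem \ref{thm:long}}

We first estimate the leading term in Lemma \ref{lem:haar}. By Lemma \ref{lem:rot} this
is a question about averages on the line, where the answer is well known \cite{JSW}.
We include a derivation from L\'epingle's inequality.

\begin{lemma}\label{lem:main}
For $p\in(1,\infty)$ and $r\in(2,\infty)$,
\[
\big\|V_r\big(M[\chi_n]f:n\in\ZZ\big)\big\|_{L^p}\lesssim_{p,r}\|f\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(s)=\max\{1-|s|,0\}$ and $\psi=\chi-\Lambda$. By \eqref{eq:step},
\[
V_r\big(M[\chi_n]f:n\in\ZZ\big)\le V_r\big(M[\Lambda_n]f:n\in\ZZ\big)
+2\Big(\sum_{n\in\ZZ}|M[\psi_n]f|^2\Big)^{1/2}.
\]
The function $\psi$ satisfies \eqref{eq:kernel} with $j=0$. So the last term has
$L^p$ norm $\lesssim_p\|f\|_{L^p}$, by Lemma \ref{lem:cz} and Khinchin's inequality.

For the other term, fix $N\ge1$ and $g\in C_c^\infty(\RR)$. For $\omega\in[0,2^N)$ and
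$|n|\le N$, let $E_n^\omega g(s)$ be the mean of $g$ over the interval of the grid
$\omega+2^n\ZZ$ that contains $s$. On each interval of the coarsest grid,
$E_N^\omega g,\dots,E_{-N}^\omega g$ is a martingale. Applying L\'epingle's inequality
on each such interval and summing $p$-th powers, we get
\[
\big\|V_r\big(E_n^\omega g:|n|\le N\big)\big\|_{L^p(\RR)}\lesssim_{p,r}\|g\|_{L^p(\RR)}.
\]
If $\omega$ is uniformly distributed, two points $s,s'$ lie in the same interval of the
$n$-th grid with probability $\Lambda(2^{-n}(s-s'))$. Hence the average of
$E_n^\omega g$ over $\omega$ is $\Lambda_n*g$. By Minkowski's inequality the last bound
also holds with $\Lambda_n*g$ in place of $E_n^\omega g$. Apply Lemma \ref{lem:rot} with
$\Phi=V_r$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
For $Z=\{2^n:n\in\ZZ\}$, the family $\calD_j(Z)$ consists of the single interval
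$[1,1+2^{-j})$. Fix any $\theta$ allowed in Proposition \ref{prop:sq}. Together with
Lemmas \ref{lem:haar} and \ref{lem:main}, that proposition gives
\[
\big\|V_r\big(M_{2^n}f:n\in\ZZ\big)\big\|_{L^p}
\lesssim_{p,r}\Big(1+\sum_{j\ge0}(j+1)2^{-\theta j}\Big)\|f\|_{L^p}
\lesssim_p\|f\|_{L^p}.\qedhere
\]
\end{proof}

\section{Estimates for short variations: proof of Theorem \ref{thm:full}}

The only difference from the lacunary case is that all $2^j$ intervals of $\calD_j$ now
contribute.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Put $\rho=\min\{p,r\}$. We claim that $1/\rho<1-|1-2/p|$. If $p\le2$, this reads
$1/p<2-2/p$, which is the assumption $p>3/2$. If $p>2$, it reads
$\max\{1/p,1/r\}<2/p$, which is the assumption $r>p/2$. Fix $\theta$ with
$1/\rho<\theta<1-|1-2/p|$.

We use $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^\rho}$, the triangle inequality in
$L^{p/\rho}$, and Proposition \ref{prop:sq} to obtain
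\[
\Big\|\Big(\sum_{J\in\calD_j}(S_Jf)^r\Big)^{1/r}\Big\|_{L^p}
\le\Big(\sum_{J\in\calD_j}\|S_Jf\|_{L^p}^\rho\Big)^{1/\rho}
\lesssim_{p,r}(j+1)2^{-(\theta-1/\rho)j}\|f\|_{L^p}.
\]
The right-hand side is summable over $j\ge0$. Lemma \ref{lem:haar} with $Z=(0,\infty)$
and Lemma \ref{lem:main} complete the proof.
\end{proof}

The proof also explains the exponent $3/2$. Convexity was used only to write the
one-dimensional marginals of $\mu$ as mixtures of uniform laws on symmetric intervals.
The normalized surface measure on the unit sphere of $\RR^3$ has this property too,
since its marginals are uniform. Its maximal function is unbounded on $L^p$ for
$p\le3/2$, see \cite{St76}. Any argument that reaches $p\le3/2$ for convex bodies must
therefore use more than this property.

\end{document}
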